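# How Many Observables Resolve a Jet?

Claude

*Autonomous unpublished manuscript*

## Abstract

The information in a jet is often organized with $3M-4$ $N$-subjettiness observables, taken to be a complete and minimal basis for $M$-body phase space. We determine how large such a basis really has to be. For every $M\ge4$, the $N$-subjettinesses fail to determine the jet on an open set, even if all $N$ and all angular exponents are measured. Moreover, no set of $3M-4$ continuous observables is complete. Apart from jets with an exact mirror or half-turn symmetry, $\lfloor 11M/2\rfloor-10$ infrared and collinear safe observables suffice for $M\geq 6$, fewer than the $6M-7$ given by general embedding theorems. The coefficient $11/2$ is optimal. If the orientation of the jet is also to be resolved, the minimal number is exactly $4M-3-\alpha(M)$ for all $M\ge4$, where $\alpha(M)$ counts the ones in the binary expansion of $M$. When $M$ is a power of two, an explicit basis of moments attains this number. Oriented 4-body phase space, for example, is 9 dimensional and requires exactly 12 observables.

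## 1 Introduction

Searches and measurements at the Large Hadron Collider depend on telling jets from boosted heavy particles apart from those of light quarks and gluons. Neural networks acting on all constituents of a jet do this well, but they do not report which features they use. One would like a short list of infrared and collinear (IRC) safe observables that provably loses nothing at a given resolution.

Datta and Larkoski [1] proposed such a list. Up to rotations and reflections, the phase space of $M$ particles in a jet has dimension $3M-4$. They argued that $3M-4$ $N$-subjettinesses [2] fix a point of it whenever the particles have non-zero energies and separations. In simulation, they found that discrimination of $Z$ jets from QCD jets stops improving at $M=4$. The basis has since been used to design new observables [3], and CMS has measured an overcomplete 6-body version of it [4].

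Other representations do not settle how many observables are needed. Energy flow polynomials form an infinite spanning set, and energy flow networks are universal as their latent dimension grows [5]. For a $D$-dimensional space, general embedding results supply $2D+1$ invariants that separate all points, and $D+1$ that separate almost all points; see Dym and Gortler [6]. The first of these counts is $6M-7$ here. Lower bounds on latent dimensions are known for networks on sets [7], and phase space topology is known to obstruct autoencoding [8]. We are not aware, however, of a lower bound for $M$-body jets that grows faster than $3M$, or of an upper bound that grows more slowly than $6M$.

In this paper, we find the optimal coefficient. Let $n(M)$ be the smallest number of continuous IRC safe observables that determine, up to rotations and reflections, every $M$-body jet without a mirror or half-turn symmetry. Let $n_{\rm or}(M)$ be the smallest number that determine every $M$-body jet together with its orientation. Precise definitions are in Sec. 2. We write $\alpha(q)$ for the number of ones in the binary expansion of $q$.

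**Theorem 1.** *For all $M\ge4$,*
$$4M-6-\alpha(M-2)\;\le\; n(M)\;\le\;\max\left\{\lfloor 11M/2\rfloor-10,\ \lceil 9M/2\rceil-5\right\}.\tag{1.1}$$
*If $q=\lfloor (M-2)/4\rfloor$ and $a$ is a power of two with $2q\le a<3q$, then also*
$$n(M)\ge 4q+6a+1-\alpha(q).\tag{1.2}$$

**Theorem 2.** *For all $M\ge4$, $\ n_{\rm or}(M)=4M-3-\alpha(M)$.*

The lower bound in Eq. (1.1) exceeds $3M-4$ for every $M\ge4$. The first entry of the maximum is the larger for $M\ge6$. Now take $a=2^r$ with $r$ odd, $q=(a+1)/3$ and $M=4q+2$. Theorem 1 gives
$$\frac{11M}{2}-16-\alpha(q)\le n(M)\le\frac{11M}{2}-10,\qquad\text{and therefore}\qquad \limsup_{M\to\infty}\frac{n(M)}{M}=\frac{11}{2}.\tag{1.3}$$
Table 1 lists some values.

| $M$ | $3M-4$ [1] | $n(M)$ | $6M-7$ [6] | $n_{\rm or}(M)$ |
|---|---|---|---|---|
| 4 | 8 | 9 to 13 | 17 | 12 |
| 5 | 11 | 12 to 18 | 23 | 15 |
| 6 | 14 | 17 to 23 | 29 | 19 |
| 14 | 38 | 59 to 67 | 77 | 50 |
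| 46 | 134 | 234 to 243 | 269 | 177 |

*Table 1: Sizes of complete bases. The general bound $6M-7$ also covers the symmetric jets that are left out of $n(M)$.*

The topological tools are classical. We rely most on the work of Fuks [9] and of Cohen and Handel [10] on planar configuration spaces, and on Weber's embedding theorem [11]. Cohen and Handel bounded the dimension of maps of the plane that send distinct points to linearly independent vectors, which is a linear relative of Theorem 2. The idea of counting observables with non-embedding theorems has been used in quantum tomography [12].

The paper is arranged as follows. Sec. 2 defines completeness, identifies information that $N$-subjettiness misses, and gives the basis of moments. Sec. 3 proves the two theorems, and Sec. 4 discusses what they mean for discrimination. Three calculations are placed in the appendices.

## 2 Observable Basis

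As in Ref. [1], we work in the collinear limit. Particle $i$ has a momentum fraction $z_i>0$ and a position $x_i=\eta_i+i\phi_i\in\mathbb C$, measured from the jet axis. A jet is the measure
$$\mu=\sum_i z_i\,\delta_{x_i},\qquad \sum_i z_i=1,\qquad \sum_i z_ix_i=0.$$
The overall energy scale is set aside, as it is in the count $3M-4$. A weighted configuration with a different centroid stands for the jet obtained by translating it.

We call an observable *IRC safe* if it is continuous in the energy mover's distance (EMD) on jets contained in any fixed disk. This is the definition of Ref. [13], with no exceptional set allowed. It includes energy correlation functions, energy flow polynomials, $N$-subjettiness with minimizing axes, and the latent variables of an energy flow network.

Let $C$ be the space of *$M$-body jets*, which have exactly $M$ particles at distinct positions. It is a manifold of dimension $3M-3$. Two jets are *equivalent* if they are related by $O(2)$. An $M$-body jet is *regular* if it is fixed neither by a reflection nor by the rotation through $\pi$. For $M\ge3$, the regular jets form an open set $U\subset C$ of full measure.

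A list $F$ of real IRC safe observables is *complete* if it is $O(2)$ invariant and has the following property: whenever $\mu\in U$, $\mu'$ has at most $M$ particles, and $F(\mu)=F(\mu')$, the two jets are equivalent. For the oriented problem we drop invariance, allow every $\mu\in C$, and require $\mu'=\mu$. The shortest such lists have lengths $n(M)$ and $n_{\rm or}(M)$.

### 2.1 $N$-subjettiness

The basis of Refs. [1, 4] consists of the observables
$$\tau_N^{(\beta)}=\sum_i z_i\min_{1\le K\le N}|x_i-\hat x_K|^\beta .$$
The axes $\hat x_K$ come from exclusive $k_T$ clustering with $E$-scheme recombination. At each step, the pair with the smallest $\min(z_i,z_j)|x_i-x_j|$ is merged at its centroid, until $N$ objects remain. These axes jump where two clustering distances tie, so this basis needs its own argument.

**Proposition 3.** *For every $M\ge4$, there is a non-empty open set of $M$-body jets, each of which has an inequivalent partner with the same mass and the same $\tau_N^{(\beta)}$ for all $N\ge1$ and $\beta>0$.*

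*Proof.* Take two prongs $P$ and $Q$, each with at least two particles, whose centroids $x_P$ and $x_Q$ are a distance $\theta$ apart. Let every $z_i$ exceed some $z_0>0$, so that $z_0<1/4$. Let every particle lie within $r<z_0\theta/4$ of the centroid of its prong, and exclude ties in the clustering. Rotate the jet so that $x_P$ and $x_Q$ are real. The partner is obtained by reflecting $Q$ in the real axis while leaving $P$ fixed.

Any object formed within a prong stays within $r$ of that prong's centroid. Clustering distances within a prong are therefore at most $2r<z_0\theta/2$. Those between prongs are at least $z_0(\theta-2r)>7z_0\theta/8$. So the two prongs merge last, and both jets have the same clustering sequence.

For $N\ge2$, each prong contains an axis, and each particle is closest to an axis in its own prong. The reflection preserves these distances. For $N=1$, the axis lies on the mirror line, and the distances are again preserved. The masses agree because $m_J^2=p_{TJ}^2\tau_1^{(2)}$.

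Finally, set $\kappa_P=\sum_{i\in P}z_i(x_i-x_P)^2$, and likewise for $Q$. With $z_P$ and $z_Q$ the momentum fractions of the prongs,
$$\sum_i z_ix_i^2=z_Pz_Q\theta^2+\kappa_P+\kappa_Q .$$
The squared modulus of this sum is $O(2)$ invariant. The reflection conjugates $\kappa_Q$, and so lowers it by $4\,{\rm Im}\,\kappa_P\,{\rm Im}\,\kappa_Q$. The jets are inequivalent on the open set where this product is non-zero. ∎

The lost information is a correlation between the two splitting planes. Take any signal distribution on this set with ${\rm Im}\,\kappa_P\,{\rm Im}\,\kappa_Q>0$, and let the background consist of the partner jets. The two samples can be separated perfectly. Yet every classifier built on the mass and the $\tau_N^{(\beta)}$ performs at chance. A plateau in the performance of these classifiers therefore does not by itself show that the information in the jet has been exhausted.

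### 2.2 Complex moments

An explicit basis without this ambiguity is given by the real and imaginary parts of
$$m_k=\sum_i z_i\,x_i^k,\qquad k=2,\dots,2M-1 .\tag{2.1}$$
These $4M-4$ observables are IRC safe, require no reclustering, and each take a time linear in the multiplicity to evaluate. Moments of the energy flow were studied in Ref. [14], and the uniqueness argument below goes back to Prony [15]. Our contribution is to show how close they are to minimal.

- **2-Body Phase Space:** For particles with fractions $z$ and $1-z$ and separation $\theta e^{i\varphi}$,
$$m_2=z(1-z)\theta^2e^{2i\varphi},\qquad m_3=z(1-z)(1-2z)\theta^3e^{3i\varphi}.$$
These are four real observables for three variables, and three observables can never suffice. Exchanging the particles identifies $(z,\varphi)$ with $(1-z,\varphi+\pi)$, so $C$ is a Möbius band times a line. By invariance of domain, a continuous injection into $\mathbb R^3$ would make $C$ an open subset of $\mathbb R^3$, and hence orientable.

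- **M-Body Phase Space:** Suppose two jets with at most $M$ particles agree on Eq. (2.1). Their difference is a signed measure on at most $2M$ points, and its moments of orders $0,\dots,2M-1$ vanish. A Vandermonde matrix on distinct points is invertible, so the difference is zero.

By Theorem 2, this list exceeds the minimum by only $\alpha(M)-1$ observables for $M\geq 4$. It is minimal when $M$ is a power of two. In particular, $m_2,\dots,m_7$ form a complete and minimal basis for oriented 4-body jets.

## 3 Counting the Observables

In this section, we extend the Möbius band argument to many particles and then prove the upper bounds. Cohomology has coefficients in $\mathbb F_2$ unless stated otherwise. We write $w$ for the total Stiefel–Whitney class and $\bar w=w^{-1}$ [16]. When convenient, we center configurations by $\sum_ix_i=0$. This gives the same space $C$, with the same action of $O(2)$ and of dilations.

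Let $Q_q$ be the space of $q$ distinct unordered points in the plane or in an open disk. Let $\xi$ be the rank $q$ bundle over $Q_q$ whose fiber is the space of real functions on the points. Then $\xi=\xi_0\oplus\mathbb R$, where $\xi_0$ consists of the functions with zero sum. Set $h(q)=q-\alpha(q)$. We use three known facts [9, 10, 17].

1. $Q_q$ is homotopy equivalent to a connected finite complex $T_q$ of dimension $q-1$, and $H^i(Q_q)=0$ for $i>h(q)$.
2. $\xi\oplus\xi$ is trivial, by interpolation with complex polynomials of degree below $q$. Hence $w(\xi)^2=1$.
3. $w_{h(q)}(\xi)\neq0$.

We fix a homotopy equivalence $T_q\to Q_q$ and regard $T_q$ as a compact family of configurations.

### 3.1 Lower bounds

We need the following standard form of the Borsuk–Ulam theorem.

**Lemma 4.** *Let $E$ be a rank $r$ vector bundle over a compact Hausdorff space $B$, with $\bar w_j(E)\ne0$. Let $G:S(E)\to\mathbb R^n$ be a continuous map on its sphere bundle, with $G(-v)=-G(v)$ and no zeros. Then $n\ge r+j$.*

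*Proof.* Let $\lambda$ be the tautological line bundle on the projectivization $P(E)$, and let $\omega=w_1(\lambda)$. The map $G$ gives a nowhere zero section of $n\lambda$, so $\omega^n=0$. The ring $H^*(P(E))$ is free over $H^*(B)$ on $1,\dots,\omega^{r-1}$, with the relation $\sum_i w_i(E)\,\omega^{r-i}=0$. By this relation, the coefficient of $\omega^{r-1}$ in $\omega^{r-1+j}$ is $\bar w_j(E)$. Hence $\omega^{r-1+j}\neq0$. ∎

In each application, $B$ is a compact family of jets $\mu$, and $E$ is a bundle of displacements $v$ of the positions and momentum fractions. For small $\epsilon$, we take
$$G(v)=F(\mu+\epsilon v)-F(\mu-\epsilon v).\tag{3.1}$$
We choose the family so that a complete list must distinguish the two displaced jets. Then $G$ has no zeros.

**Oriented jets.** Take $B=T_M$, with all $z_i=1/M$. Displace ${\rm Re}\,x_i$, ${\rm Im}\,x_i$ and $z_i$, each with zero sum. Then $E=3\xi_0$ has rank $3M-3$. Pairwise angles are bounded below on $B$, so for small $\epsilon$ the two displaced jets are distinct elements of $C$. Since $\bar w(E)=w(\xi)^{-3}=w(\xi)$, Lemma 4 gives
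$$n_{\rm or}(M)\ge 3M-3+h(M)=4M-3-\alpha(M).$$

**Jets up to equivalence.** We control rotations with two *anchor* particles at $\pm\ell$, where $|\ell-1|<0.1$. All other particles lie in $|x|<1/2$. The unit of angle is arbitrary, so these jets can be as narrow as desired.

The anchors are the unique most widely separated pair. Any isometry between two such configurations therefore belongs to the group
$$\mathcal K=\{x\mapsto\pm x,\ \ x\mapsto\pm\bar x\}\cong\mathbb Z_2\times\mathbb Z_2 .\tag{3.2}$$

Let $\Omega$ be an open disk inside the first quadrant and inside $|x|<1/2$. Put the remaining $M-2$ particles in $\Omega$. Every non-trivial element of $\mathcal K$ moves $\Omega$ off itself. These jets are thus regular, and different configurations are inequivalent.

Take $B=T_{M-2}$, with $\ell=1$ and all $z_i=1/M$. Displace the $M-2$ particles freely, and also vary $\ell$ and the difference of the anchor fractions. Then $E=3\xi\oplus\mathbb R^2$ has rank $3M-4$, and
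$$n(M)\ge3M-4+h(M-2)=4M-6-\alpha(M-2).$$
This is the lower bound in Eq. (1.1). The stronger bound in Eq. (1.2) comes from jets that are nearly $\mathcal K$ symmetric, and is derived in App. A.

### 3.2 Upper bounds

We first reduce the problem to one about *shapes*. These are the points of $\mathcal S=U/(O(2)\times\mathbb R_+)$, or of $C/\mathbb R_+$ in the oriented case, where $\mathbb R_+$ acts by dilation.

**Lemma 5.** *A continuous injection $e$ of the space of shapes into $\mathbb R^k$ yields a complete list of $k+1$ IRC safe observables.*

*Proof.* We may assume that $e$ is bounded. Let $X$ be the set of jets with at most $M$ particles, which is closed in the EMD. The set $U$ is open in $X$, and the EMD induces its usual topology. Let $\psi(\mu)$ be the EMD from $\mu$ to $X\setminus U$. This function is continuous, invariant, positive on $U$, and linear under dilations. Define
$$F=\psi\cdot(1,e)\ \text{ on }U,\qquad F=0\ \text{ on }X\setminus U .$$
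Because $e$ is bounded, $F$ is continuous on $X$. Its first component decides whether a jet lies in $U$. The ratios of components then give $e$, and so the shape. Given the shape, $\psi$ fixes the size.

Extend $F$ to all jets by the Tietze theorem, and average over $O(2)$. In the oriented case, replace $U$ by $C$ and omit the average. ∎

The next lemma, proved in App. C, shows that mod 2 cohomology controls the existence of the maps we need.

**Lemma 6.** *Let $\lambda$ be a real line bundle over a finite complex $W$ with $\dim W<2k-2$. If $H^i(W)=0$ for all $i\ge k$, then $k\lambda$ has a nowhere zero section.*

**Oriented jets.** Write $h=h(M)$ and $k=M-1+h$. The projectivization of $\xi_0$ over $T_M$ has dimension $2M-3<2k-2$, and no cohomology above degree $h+M-2$. Lemma 6 therefore gives an odd map $S(\xi_0)\to S^{k-1}$.

We make this map linear with a theorem of Haefliger and Hirsch [18]. If a rank $r$ bundle over a complex of dimension at most $2(k-r)-1$ admits an odd map from its sphere bundle to $S^{k-1}$, then it is isomorphic to a subbundle of the trivial bundle $\mathbb R^k$. Here the condition reads $M\ge2\alpha(M)$, which holds for all $M\ge4$.

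Centered configurations of positions are the root sets of polynomials $x^M+c_2x^{M-2}+\dots+c_M$ with non-zero discriminant. Up to dilation, they form a proper open subset $Q'$ of $S^{2M-3}$. So $Q'$ embeds in $\mathbb R^{2M-3}$, and it is homotopy equivalent to $T_M$.

The coordinates $\log z_i-\frac1M\sum_j\log z_j$ identify $C/\mathbb R_+$ with the total space of $\xi_0$ over $Q'$. This injects into $\mathbb R^{2M-3}\times\mathbb R^k$. Lemma 5 gives $n_{\rm or}(M)\le3M-3+h$, which completes the proof of Theorem 2.

**Jets up to equivalence.** The shape space $\mathcal S$ has dimension $d=3M-5$. Let
$$W=(\mathcal S\times\mathcal S\setminus\text{diagonal})/\text{exchange}.$$
Both $\mathcal S$ and $W$ are locally compact semialgebraic sets, being quotients of such sets by compact linear groups. In particular, $W$ is homotopy equivalent to a finite complex of dimension at most $2d$. In App. B, we show that
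$$H^i(W)=0\quad\text{for } i\ge\lfloor 11M/2\rfloor-11 .\tag{3.3}$$

Set $k=\max\{\lfloor 11M/2\rfloor-11,\ \lceil 9M/2\rceil-6\}$. Then $2k\ge3(d+1)$, and so $2d<2k-2$. Apply Lemma 6 to the line bundle of the double cover of $W$. It gives a map from ordered pairs of distinct shapes to $S^{k-1}$ that changes sign under exchange.

Weber's theorem [11] states that a compact polyhedron of dimension $d$ with such a map embeds in $\mathbb R^k$, provided that $2k\ge3(d+1)$. Although $\mathcal S$ is not compact, it can be realized as a closed semialgebraic set, which is a cylinder outside a large ball [19]. It is therefore homeomorphic to a subset of a compact polyhedron contained in $\mathcal S$. Weber's theorem applies to that polyhedron, so $\mathcal S$ injects continuously into $\mathbb R^k$. Lemma 5 gives $n(M)\le k+1$, the upper bound in Eq. (1.1).

## 4 Conclusions

The size of a complete basis of jet observables is set by the topology of phase space as well as by its dimension. For oriented jets, the indistinguishability of the particles costs exactly $M-\alpha(M)$ additional observables. Requiring invariance under rotations and reflections lowers the dimension by one, yet it raises the optimal coefficient of $M$ from $4$ to $11/2$.

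The lower bounds also constrain networks. The families in Eq. (3.1) are compact and do not depend on $F$. There is thus a $\delta_M>0$ such that any continuous layer narrower than the relevant bound assigns identical values to two jets at EMD at least $\delta_M$, minimized over $O(2)$ in the invariant case. The distance to one of these jets is an IRC safe observable. Whatever follows that layer predicts it with an error of at least $\delta_M/2$ on one of the two jets.

These results have several limits. The counts concern the determination of every regular jet, while fewer observables can determine almost every jet [6]. So the lower bounds alone do not imply a loss of tagging efficiency for smooth distributions. The ambiguity in Proposition 3 does occur on a set of positive measure, and can cause such a loss. We have run no simulations, and make no claim about its size for $Z$ versus QCD jets. Apart from the moments, our upper bounds are existence proofs. Finally, $n(M)$ is fixed to within $O(\log M)$ only for $M$ at or near the sequence in Eq. (1.3).

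It would be useful to repeat the saturation studies of Refs. [1, 4] with the moments added to the inputs. This would test whether the plateau at 4-body phase space survives once the ambiguity is removed. On the theoretical side, the next steps are to find an explicit invariant basis of nearly optimal size, and to decide whether $n(M)/M$ converges.

## A Nearly Symmetric Jets

In this appendix, we prove Eq. (1.2). Throughout, $a$ is a power of two with $2q\le a<3q$, and $h=h(q)$.

### A.1 The family

For each point of $T_q$, place $q$ particles in $\Omega$ and add their images under $\mathcal K$. Add anchors at $\pm1$. The remaining $M-4q-2\le3$ particles are fixed spectators, placed at $0$, at $\pm i/4$, or at all three points. Give every particle the fraction $1/M$. This jet is $\mathcal K$ symmetric.

We displace the positions and fractions of the $4q$ particles, and also $\ell$. The two anchors share the remaining momentum equally. Let $\chi_s$, $\chi_t$ and $\chi_u=\chi_s\chi_t$ be the non-trivial characters of $\mathcal K$. Their first Stiefel–Whitney classes are $s$, $t$ and $u=s+t$. Since $\mathcal K$ permutes the $4q$ particles freely, the displacements form the equivariant bundle
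$$E=\mathbb R\oplus(V\otimes\rho),\qquad V=3\xi,\qquad \rho=1\oplus\chi_s\oplus\chi_t\oplus\chi_u ,$$
of rank $12q+1$. By Eq. (3.2) and compactness, two sufficiently small displacements of the same jet give equivalent jets only if they are related by $\mathcal K$. Likewise, a small displacement with trivial stabilizer gives a regular jet.

We break the symmetry with a displacement $y$ in the fiberwise product of spheres
$$\tilde B=S(V\otimes\chi_u)\times_{T_q}S\big(V\otimes(\chi_s\oplus\chi_t)\big)\subset E .$$
Each non-trivial $g\in\mathcal K$ acts as $-1$ on at least one of the two factors, so $|gy-y|\ge2$. Take $0<\epsilon<\delta$, both small, and a unit vector $v$ in the same fiber of $E$. Then $\delta y+\epsilon v$ and $\delta y-\epsilon v$ have trivial stabilizers and lie in different $\mathcal K$ orbits. They therefore give inequivalent regular jets.

The difference of a complete list on these two jets is odd in $v$, non-zero, and invariant under $(y,v)\mapsto(gy,gv)$. So Lemma 4 applies to the bundle induced by $E$ over $B=\tilde B/\mathcal K$.

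### A.2 The characteristic class

The fiber of $B\to T_q$ is $(S^{3q-1}\times S^{6q-1})/\mathcal K$. The two spheres have Euler classes $u^{3q}$ and $(st)^{3q}$, which are coprime in $\mathbb F_2[s,t]$. By the Gysin sequence, the fiber has cohomology
$$\mathbb F_2[s,t]\big/\big(u^{3q},(st)^{3q}\big).$$
The ring $\mathbb F_2[s,t]$ is free over the symmetric polynomials $\mathbb F_2[u,st]$. Hence $(stu)^b$ is non-zero on the fiber for $b<3q$. The classes $s$ and $t$ are defined on all of $B$, so the Leray–Hirsch theorem gives
$$w_h(\xi)\,(stu)^b\neq0\ \text{ in }H^*(B),\qquad 0\le b<3q.\tag{A.1}$$

Set $b=2a-3q$, so that $0<b<a<3q$. Define the rank $b$ bundle $V'=\xi\oplus\mathbb R^{2a-4q}$. Because $4\xi$ is trivial, $V\oplus V'\cong\mathbb R^{2a}$. It follows that
$$w(E)\,w(V'\otimes\rho)=w(\rho)^{2a}=\big(1+s^2+st+t^2+stu\big)^{2a}.$$
Since $2a$ is a power of two, the right side has no terms in degrees $1,\dots,4a-1$. Thus $\bar w_j(E)=w_j(V'\otimes\rho)$ for $j<4a$.

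Take $j=h+3b$, which is less than $4a$. The bundle $V'\otimes\rho$ is the sum of $V'$ and a bundle of rank $3b$. The highest non-zero class of $V'$ is $w_h(\xi)$. The top class of the second summand is $(stu)^b$ modulo positive-degree classes of $T_q$, and these are annihilated by $w_h(\xi)$. Therefore
$$\bar w_{h+3b}(E)=w_h(\xi)\,(stu)^b,$$
which is non-zero by Eq. (A.1). Lemma 4 gives
$$n(M)\ge(12q+1)+h+3b=4q+6a+1-\alpha(q).$$

## B Cohomology of $M$-Body Phase Space

In this appendix, we prove Eq. (3.3) for $M\ge4$. For a locally compact semialgebraic set $Z$, let $c(Z)$ be the lowest degree in which its compactly supported cohomology $H_c^*(Z)$ is non-zero. We use two rules.

1. If $Z'\subset Z$ is closed, the long exact sequence gives
$$c(Z)\ge\min\{c(Z'),\,c(Z\setminus Z')\},\qquad c(Z\setminus Z')\ge\min\{c(Z),\,c(Z')+1\}.$$
2. If $\bar Z$ is the quotient of $Z$ by a free involution, or by a circle action with stabilizers of odd order, then $c(\bar Z)\ge c(Z)$.

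The second rule follows by induction on $j$ from the Gysin sequence $H_c^{j-l}(\bar Z)\to H_c^j(\bar Z)\to H_c^j(Z)$, with $l=1$ or $2$. Stabilizers of odd order do not affect this sequence, because their classifying spaces are acyclic mod 2.

### B.1 Symmetric jets

We use the Fox–Neuwirth cells [20, 9]. Center the jet by $\sum_i x_i=0$, group the particles into columns with a common real part, and order each column by imaginary part. Fixing the sequence of column sizes defines an open convex cell. With $p$ columns, its coordinates are $p-1$ real parts, $M-1$ imaginary parts and $M-1$ fractions. The boundary of a cell in $C$ has fewer columns.

The group $\mathcal K$ permutes the cells by linear maps. The fixed set of any subgroup thus meets each cell in an open convex subset of an affine subspace, or not at all. Filtering by $p$ and using rule 1, we bound $c$ below by the smallest dimension of these pieces.

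- **All jets, $C$:** Every cell has dimension at least $2M-2$.
- **Jets fixed by the half-turn, $C^\pi$:** There are $\lfloor M/2\rfloor$ free imaginary parts and $\lceil M/2\rceil-1$ free fractions. The dimension is at least $M-1$.
- **Jets fixed by conjugation, $C^\sigma$:** With $j$ conjugate pairs, there are $j$ free imaginary parts and $M-j-1$ free fractions. The dimension is at least $M-1$.
- **Jets fixed by both, $C^{\mathcal K}$:** Write $M=4j+2j_1+2j_2+j_0$. Here $j$ counts orbits of size four, $j_1$ and $j_2$ count pairs on the real and imaginary axes, and $j_0\le1$ counts a particle at the origin. Let $p_+$ be the number of columns with positive real part. There are $j+j_1+j_2+j_0-1$ free fractions, $j+j_2$ free imaginary parts and $p_+$ free real parts. The dimension is
$$(2j+j_1+j_2+j_0)+(j_2+p_+-1)\ge M/2 ,$$
where the second bracket is non-negative because some particle is away from the origin.

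In summary,
$$c(C)\ge2M-2,\qquad c(C^\pi)\ge M-1,\qquad c(C^\sigma)\ge M-1,\qquad c(C^{\mathcal K})\ge\lceil M/2\rceil .$$

### B.2 Regular jets

Let $Z=(C\setminus C^\pi)/SO(2)$. The stabilizers in $SO(2)$ are finite cyclic groups that do not contain the half-turn, so they have odd order. Rules 1 and 2 give $c(Z)\ge M$.

Let $\Sigma\subset Z$ be the closed set of mirror symmetric jets. The natural map
$$(C^\sigma\setminus C^{\mathcal K})/\text{half-turn}\ \longrightarrow\ \Sigma$$
is proper and surjective. To see that it is injective, suppose that $\mu$ and its rotation $R_\vartheta\mu$ are both fixed by conjugation. Then $R_{2\vartheta}$ fixes $\mu$. In a group of odd order every element is a square, so either $R_\vartheta$ or $R_{\vartheta+\pi}$ fixes $\mu$. Hence $R_\vartheta\mu$ equals $\mu$ or $R_\pi\mu$.

The map is therefore a homeomorphism. The half-turn acts freely on $C^\sigma\setminus C^{\mathcal K}$, so for $M\ge4$,
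$$c(\Sigma)\ge\min\{M-1,\lceil M/2\rceil+1\}=\lceil M/2\rceil+1,$$
$$c(Z\setminus\Sigma)\ge\min\{M,\lceil M/2\rceil+2\}=\lceil M/2\rceil+2 .$$
Reflection acts freely on $Z\setminus\Sigma=U/SO(2)$, with quotient $U/O(2)\cong\mathcal S\times\mathbb R_+$. Removing the factor $\mathbb R_+$ lowers $c$ by one, so
$$c(\mathcal S)\ge c_0\equiv\lceil M/2\rceil+1 .$$

### B.3 Pairs of jets

The Künneth formula gives $c(\mathcal S\times\mathcal S)\ge2c_0$. Removing the diagonal and dividing by the exchange, we find $c(W)\ge c_0+1$.

By the slice theorem, $W$ is locally the quotient of $\mathbb R^{2d}$ by a linear group of odd order. It is thus a mod 2 homology manifold, and it satisfies Poincaré duality [21]: $H^i(W)$ is dual to $H_c^{2d-i}(W)$. This vanishes for
$$i\ge2d-c_0=6M-11-\lceil M/2\rceil=\lfloor 11M/2\rfloor-11 ,$$
which is Eq. (3.3).

## C Proof of Lemma 6

A rank $k$ bundle $E$ over a finite complex $W$ has a stable cohomotopy Euler class $\gamma(E)$. It lies in the zeroth stable cohomotopy group $\Gamma$ of the Thom spectrum $W^{-E}$. It vanishes if $E$ has a nowhere zero section, and the converse holds when $\dim W<2k-2$. See Sec. 4 of Ref. [22], which also uses the transfer argument below. We take $E=k\lambda$.

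First, $\Gamma$ is finite of odd order. By the Thom isomorphism, $H^j(W^{-E})=H^{j+k}(W)=0$ for $j\ge0$. Multiplication by 2 is then surjective on the finitely generated groups $H^j(W^{-E};\mathbb Z)$ for $j\ge0$, so they are finite of odd order. By universal coefficients, the same holds for any finitely generated coefficient group. The Atiyah–Hirzebruch spectral sequence builds $\Gamma$ from subquotients of $H^j(W^{-E};\pi^s_j)$ with $j\ge0$, which proves the claim.

Second, $\gamma(E)$ is annihilated by a power of two. Let $f:\tilde W\to W$ be the double cover defined by $\lambda$. The bundle $f^*E$ is trivial, so $f^*\gamma(E)=0$. Applying the transfer gives $f_!(1)\,\gamma(E)=0$. The element $f_!(1)$ of the stable cohomotopy ring of $W$ restricts to 2 at every point. It therefore equals $2+\nu$ with $\nu$ nilpotent, and $2^l\gamma(E)=(-\nu)^l\gamma(E)=0$ for large $l$.

The two statements together give $\gamma(E)=0$. ∎
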